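\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of the Kashaev--Luo--Vartanov theorem]{A short proof of the Kashaev--Luo--Vartanov theorem on shaped triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev, Luo and Vartanov attached a state integral to every shaped triangulation. They showed that it converges absolutely and is unaffected by the choice of gauge fixing, by shaped $3-2$ Pachner moves and by shape gauge transformations. We give a short proof of this theorem, for triangulations with or without boundary and for all complex $b$ with $\Re b>0$. The main simplification is a direct proof of the pentagon identity. The ratio of its two sides is periodic in one parameter, and a single residue shows that this ratio tends to $1$ at infinity, so it equals $1$ by Liouville's theorem. No beta integral, Fourier transform formula or operator identity is assumed.
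\end{abstract}

\maketitle

\section{Introduction}

The state sums of Turaev and Viro \cite{TV} are finite, and their invariance under the $3-2$ Pachner move is an algebraic identity for $6j$-symbols. When the states are continuous, one has to prove convergence, and the algebraic identity becomes the evaluation of an integral. Andersen and Kashaev \cite{AK} obtained convergence by giving each tetrahedron the dihedral angles of an ideal hyperbolic one. In the same setting, Kashaev, Luo and Vartanov \cite{KLV} constructed a model with real variables on the edges. For recent work on this model see \cite{W}, and for a related model see \cite{LMSWY}.

The hard part of the main theorem of \cite{KLV} is the pentagon identity \eqref{pent} below. It is a hyperbolic analogue of the Pfaff--Saalsch\"utz sum \cite{V}, and it also gives the star-triangle relation of the Faddeev--Volkov model \cite{BMS}. The proofs known to us deduce it from other substantial identities. In \cite{KLV}, Spiridonov's elliptic beta integral \cite{S1} is degenerated to the hyperbolic beta integral \cite{St}, which is then degenerated again; the estimates needed for such limits are the subject of \cite{Ra}. The first limit can be avoided, since Sarkissian and Spiridonov \cite{SS} evaluate the hyperbolic beta integral directly. They use two difference equations with incommensurable real steps, a pinching of the contour, and analytic continuation in the steps. A different route, due to Kashaev \cite{K}, combines the operator pentagon relation for the quantum dilogarithm with the integral analogue of Ramanujan's sum \cite{FKV}.

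Our aim is to prove the whole theorem from the elementary properties of the hyperbolic gamma function alone. The pentagon identity will follow from one difference equation and one residue. The parameter $b$ stays fixed throughout, and the rational, irrational and non-real values of $b^2$ are treated together.

We first recall the definitions of \cite{KLV,AK}.

\subsection{States and gauge fixings}
A \emph{triangulation} $X$ consists of finitely many oriented tetrahedra, some of whose faces are paired by orientation reversing affine maps. The unpaired faces form a subcomplex $\partial X$, and the cells outside it are called \emph{interior}. We write $\Delta_k(X)$ for the set of $k$-cells. Elements of $\R^{\Delta_1(X)}$ are \emph{states} and elements of $\R^{\Delta_0(X)}$ are \emph{potentials}. A potential $g$ defines a state $Dg$, whose value on an edge with ends $v,w$ is $g(v)+g(w)$.

Let $E$ and $V$ be the spaces of states and of potentials that vanish on $\partial X$, with their standard Lebesgue measures. Since $\partial X$ is a subcomplex, $DV\subset E$. A \emph{state gauge fixing} $\lambda$ assigns to each interior vertex $v$ a linear form $\lambda_v$ on states such that $\lambda_v(Dg)=g(v)$ for all potentials $g$.

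\subsection{Shapes and Boltzmann weights}
A \emph{quad} is a pair of opposite edges of a tetrahedron, and $\square(X)$ is the set of all quads. The orientation orders the three edges at a vertex of a tetrahedron cyclically. This gives a cyclic order $q,q',q''$ of its quads, which is the same for all four vertices. A \emph{shape} is a function $\alpha\colon\square(X)\to\R_{>0}$ with $\alpha(q)+\alpha(q')+\alpha(q'')=\pi$. We view $\alpha(q)$ as the dihedral angle at both edges of $q$. For a state $t$, let $\tilde t(q)$ be the sum of its values on these two edges, and define a linear map
\[
x\colon\R^{\Delta_1(X)}\to\R^{\square(X)},\qquad x_q(t):=\tilde t(q')-\tilde t(q'').
\]

Fix $b\in\C$ with $\Re b>0$, and put
\[
Q:=b+b^{-1},\qquad \kappa:=\Re Q>0,\qquad \gamma(z):=\gamma^{(2)}(z;b,b^{-1}).
\]
Here $\gamma^{(2)}$ is the hyperbolic gamma function; everything we need about it is stated in the Appendix. The \emph{Boltzmann weight} of a state $t$ of a shaped triangulation is
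\begin{equation}\label{weight}
B(X,t):=\prod_{q\in\square(X)}\gamma\Bigl(\frac Q\pi\alpha(q)+ix_q(t)\Bigr).
\end{equation}
The weights in \cite{KLV} involve two periods with $\omega_1/\omega_2\notin(-\infty,0]$. As $\gamma^{(2)}$ is homogeneous of degree zero, they reduce to \eqref{weight} with $b=\sqrt{\omega_1/\omega_2}$. The choice of sign of $\sqrt{-\omega_1\omega_2}$ there only exchanges $t$ and $-t$.

\subsection{Pachner moves and shape gauge transformations}
Let $e$ be an interior edge of valence three and total angle $2\pi$, lying in three distinct tetrahedra. These form a bipyramid with axis $e$, whose six outer faces may be glued in any way. The \emph{shaped $3-2$ Pachner move} divides the bipyramid into two tetrahedra instead. The new angle at an edge joining a pole to the equator is the sum of the two old angles at that edge.

Two shapes $\alpha$ and $\hat\alpha$ on $X$ are related by a \emph{shape gauge transformation induced by interior edges} if $\hat\alpha=\alpha+\pi x(r)$ for some $r\in E$.

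\subsection{The partition function}
Let $s$ be a state of $\partial X$, extended by zero to the interior edges. The \emph{partition function} is
\begin{equation}\label{pf}
W_b(X,s,\lambda):=\int_{s+E}B(X,t)\prod_{v\text{ interior}}\delta(\lambda_v(t))\,dt .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{KLV}}]\label{main}
For every shaped triangulation $X$, boundary state $s$ and state gauge fixing $\lambda$, the integral \eqref{pf} converges absolutely. Its value does not depend on $\lambda$, and it is preserved by shaped $3-2$ Pachner moves and by shape gauge transformations induced by interior edges.
\end{theorem}

Section~\ref{s:proof} reduces Theorem~\ref{main} to the pentagon identity. Its plan is that of \cite{KLV}, including the view of a shape gauge transformation as a complex shift of the states. We replace their induction on gluings by a local formula, which is a logarithmic form of Penner's $h$-length \cite{P}, and we supply the decay estimate explicitly. Convergence in \cite{LMSWY} is proved similarly, by bounding each tetrahedral weight on the space of states modulo gauge.

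Section~\ref{s:pent} proves the pentagon identity. Evaluating an integral through a difference equation in its parameters is a known method \cite{As,S2}, and the closest earlier argument is that of \cite{SS}. Applying Liouville's theorem to a periodic quotient goes back to Wielandt \cite{Re}, and Ruijsenaars \cite{Ru2} used residues to find the asymptotics of hyperbolic integrals. The step we have not seen elsewhere is the choice of a limit in which one residue gives the entire right hand side of \eqref{pent}. This one step does the work of the second difference equation, the incommensurability argument, the pinching and the continuation in $b$.

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{lemma}\label{l:ker}
The map $D$ is injective, state gauge fixings exist, and $E\cap\ker x=DV$.
\end{lemma}

\begin{proof}
In a tetrahedron with vertices $j,k,l,m$, put
\[
\mu_j^{kl}(t):=\tfrac12(t_{jk}+t_{jl}-t_{kl}).
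\]
Then $\mu_j^{kl}(Dg)=g(j)$, which proves the first two claims. For $t=Dg$, each $\tilde t(q)$ is the sum of $g$ over the four vertices, so $x(Dg)=0$.

Conversely, let $t\in E$ and $x(t)=0$. Then
\[
2\mu_j^{kl}(t)-2\mu_j^{km}(t)=(t_{jl}+t_{km})-(t_{jm}+t_{kl})=0,
\]
so the number $g(j):=\mu_j^{kl}(t)$ can be read off any face of the tetrahedron containing $j$. It is therefore respected by the gluings and vanishes at boundary vertices. Thus $g\in V$, and $g(j)+g(k)=\mu_j^{kl}(t)+\mu_k^{jl}(t)=t_{jk}$.
\end{proof}

Consider the complexified shapes
\[
\mathcal Z:=\{z\in\C^{\square(X)}:\ \Re z_q>0,\ z_q+z_{q'}+z_{q''}=Q\text{ for all }q\}.
\]
They form an open convex subset of a complex affine space, on which the function $\Gamma(z):=\prod_q\gamma(z_q)$ is holomorphic.

\begin{lemma}\label{l:decay}
For each compact $K\subset\mathcal Z$ there are $C,\eta>0$ such that
\[
|\Gamma(z+ix(t))|\le C\exp\Bigl(-\eta\sum_q|x_q(t)|\Bigr)
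\]
for all $z\in K$ and all states $t$.
\end{lemma}

\begin{proof}
It is enough to treat one tetrahedron. Its three numbers $x_q=x_q(t)$ add up to zero, so each $|x_q|$ is at most $M:=\frac12\sum_q|x_q|$. The three numbers $\Re z_q$ add up to $\kappa$. Hence
\[
\sum_q\Bigl(\Re z_q-\frac\kappa2\Bigr)|x_q|=-\sum_q(M-|x_q|)\Re z_q\le-M\min_q\Re z_q ,
\]
and the claim follows from \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Convergence and independence of $\lambda$.} Choose a complement $H$ of $DV$ in $E$. Write $t=s+h+Dg$ with $h\in H$ and $g\in V$, and normalize the translation invariant measure $dh$ so that $dt=dh\,dg$. The weight does not depend on $g$, while $\lambda_v(t)=\lambda_v(s+h)+g(v)$. So integration over $g$ removes the delta functions, and \eqref{pf} becomes
\begin{equation}\label{reduced}
W_b(X,s,\lambda)=\mathcal W\Bigl(\frac Q\pi\alpha+ix(s)\Bigr),\qquad
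\mathcal W(z):=\int_H\Gamma(z+ix(h))\,dh .
\end{equation}
This expression does not contain $\lambda$. By Lemma~\ref{l:ker}, $\sum_q|x_q(h)|$ is a norm on $H$. By Lemma~\ref{l:decay}, the integral therefore converges absolutely and locally uniformly in $z$. In particular, $\mathcal W$ is holomorphic on $\mathcal Z$.

\smallskip
\emph{Pachner moves.} Let $Y$ be obtained from $X$ by the move at an edge $e$. Denote the poles of the bipyramid by $N,S$ and its equatorial vertices by $v_j$, $j\in\Z/3\Z$. Given a state $t$ of $X$, put
\[
u=it(e),\qquad m_j=t(Nv_j),\qquad n_j=t(Sv_j),\qquad l_j=t(v_{j+1}v_{j-1}).
\]
Let $q_j$ be the quad containing $e$ in the tetrahedron $NSv_{j+1}v_{j-1}$. Number the equator so that
\[
q_j'=\{Nv_{j+1},Sv_{j-1}\},\qquad q_j''=\{Nv_{j-1},Sv_{j+1}\}.
\]
In the two new tetrahedra, the cyclic orders at the poles are then $(Nv_1,Nv_2,Nv_3)$ and $(Sv_3,Sv_2,Sv_1)$.

The arguments of $\gamma$ in \eqref{weight} at $q_j',q_j'',q_j$ are $a_j-u$, $c_j+u$, $Q-a_j-c_j$, where
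\[
a_j=\frac Q\pi\alpha(q_j')+i(m_{j-1}+n_{j+1}-l_j),\qquad
c_j=\frac Q\pi\alpha(q_j'')+i(l_j-m_{j+1}-n_{j-1}).
\]
These six numbers have positive real parts. Their sum is $Q$, because $\sum_j\alpha(q_j)=2\pi$. Moreover,
\begin{align*}
a_{j-1}+c_{j+1}&=\frac Q\pi\bigl(\alpha(q'_{j-1})+\alpha(q''_{j+1})\bigr)+i(m_{j+1}+l_{j+1}-m_{j-1}-l_{j-1}),\\
a_{j+1}+c_{j-1}&=\frac Q\pi\bigl(\alpha(q'_{j+1})+\alpha(q''_{j-1})\bigr)+i(n_{j-1}+l_{j-1}-n_{j+1}-l_{j+1})
\end{align*}
are exactly the arguments at the new quads containing $Nv_j$ and $Sv_j$ respectively. In view of \eqref{fe}, the weights of the bipyramid before and after the move are thus
\[
\prod_j\frac{\gamma(a_j-u)\gamma(c_j+u)}{\gamma(a_j+c_j)}
\qquad\text{and}\qquad
\prod_{j\ne k}\gamma(a_j+c_k).
\]
No other tetrahedron involves $t(e)$, so Theorem~\ref{t:pent} below gives
\begin{equation}\label{move}
\int_\R B(X,t)\,dt(e)=B\bigl(Y,t|_{\Delta_1(Y)}\bigr).
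\end{equation}
The move preserves the vertices, the boundary and all edges other than $e$. Hence a state gauge fixing $\lambda$ for $Y$ is also one for $X$, and it does not involve $t(e)$. By absolute convergence we may integrate over $t(e)$ first, and \eqref{move} yields $W_b(X,s,\lambda)=W_b(Y,s,\lambda)$.

\smallskip
\emph{Shape gauge transformations.} Let $\hat\alpha=\alpha+\pi x(r)$ be a shape, with $r\in E$, and put $z=Q\alpha/\pi+ix(s)$. The function $\zeta\mapsto\mathcal W(z+\zeta x(r))$ is holomorphic on an open convex subset of $\C$ containing $i\R$ and $Q$. It is constant on $i\R$, because $x(r)\in x(H)$ and $dh$ is translation invariant. So it is constant. By \eqref{reduced}, its values at $0$ and $Q$ are the partition functions for $\alpha$ and $\hat\alpha$.
\end{proof}

\section{The pentagon identity from Liouville's theorem}\label{s:pent}

\begin{theorem}\label{t:pent}
If $a_1,a_2,a_3,c_1,c_2,c_3$ have positive real parts and sum $Q$, then
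\begin{equation}\label{pent}
\int_{i\R}\prod_{j=1}^3\gamma(a_j-u)\gamma(c_j+u)\,\frac{du}i=\prod_{j,k=1}^3\gamma(a_j+c_k).
\end{equation}
\end{theorem}

For any six parameters with positive real parts, let $\sigma$ be their sum, $F(u)$ the integrand in \eqref{pent}, $I$ the integral and $J$ the product on the right. By \eqref{bound},
\[
F(u)=O\bigl(e^{\pi(\Re\sigma-3\kappa)|u|}\bigr),\qquad u\in i\R,
\]
locally uniformly in the parameters. So $I$ is holomorphic on the convex set of parameters with $\sigma=Q$. On this set $0<\Re(a_j+c_k)<\kappa$, so $J$ has no zeros or poles, and $R:=I/J$ is holomorphic too. We must show that $R=1$. Only the dependence on $a_1,a_2$ will be displayed, and we write $[z]:=2\sin(\pi bz)$, so that $\gamma(z+b)=[z]\gamma(z)$.

\subsection{The difference equation}

\begin{lemma}\label{l:shift}
If the six parameters have positive real parts and $\sigma=b^{-1}$, then $R(a_1+b,a_2)=R(a_1,a_2+b)$.
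\end{lemma}

\begin{proof}
Put
\[
P(u):=\prod_j[c_j+u]-\prod_j[a_j-u],\qquad G(u):=\prod_j\gamma(a_j+b-u)\gamma(c_j+u).
\]
Then $F(u)P(u)=G(u+b)-G(u)$. In the strip $0\le\Re u\le\Re b$, the function $G$ has no poles and is $O(e^{-2\pi\Re(b^{-1})|\Im u|})$ by \eqref{bound}. Cauchy's theorem gives $\int_{i\R}FP\,du=0$.

The coefficients of $e^{\pm3\pi ibu}$ in $P$ are $\pm i\bigl(e^{\pm\pi ib\sum c_j}+e^{\mp\pi ib\sum a_j}\bigr)$, and they vanish because $b\sigma=1$. So $P$ is a linear combination of $e^{\pi ibu}$ and $e^{-\pi ibu}$. Like each of these two functions, it satisfies
\[
[a_1-a_2]P(u)=P(a_2)[a_1-u]-P(a_1)[a_2-u].
\]
Multiplying by $F(u)$ and integrating, we get
\[
P(a_2)\,I(a_1+b,a_2)=P(a_1)\,I(a_1,a_2+b).
\]
Now multiply by $J(a_1,a_2)$. Since $P(a_j)=\prod_k[a_j+c_k]$, the result is
\[
J(a_1,a_2+b)\,I(a_1+b,a_2)=J(a_1+b,a_2)\,I(a_1,a_2+b).\qedhere
\]
\end{proof}

\subsection{The residue}

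\begin{proof}[Proof of Theorem~\ref{t:pent}]
Let $\varepsilon:=\frac16\min(\Re b,\Re b^{-1})$. By the identity theorem, we may assume that $a_3,c_1,c_2,c_3$ have real parts less than $\varepsilon$. Fix these four numbers and write
\[
a_1=p+z,\qquad a_2=p-z,\qquad 2p:=Q-a_3-c_1-c_2-c_3 .
\]
Then $2\Re p>\kappa-4\varepsilon\ge\Re b+2\varepsilon$. The function $f(z):=R(p+z,p-z)$ is even and holomorphic for $|\Re z|<\Re p$. By Lemma~\ref{l:shift}, $f(z+b/2)=f(z-b/2)$ whenever both sides are defined, so $f$ extends to an entire function of period $b$. It suffices to prove that
\begin{equation}\label{limit}
f(z)\to1\quad\text{as }y:=\Im z\to+\infty,\text{ uniformly for }|\Re z|\le\tfrac12\Re b .
\end{equation}
Indeed, $f$ is then bounded by evenness and periodicity, and Liouville's theorem gives $f=1$. All estimates below are uniform in this half-strip, where $\Re a_1$ and $\Re a_2$ stay in a compact subinterval of $(\varepsilon,\kappa)$.

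Move the contour of $I$ to the line $\Re u=\varepsilon$. The only pole crossed is $u=a_3$. With
\[
\phi(w):=\gamma(p+w+z)\gamma(p+w-z),\qquad A:=\prod_k\gamma(a_3+c_k)\ne0,
\]
formula \eqref{res} and the definition of $J$ give
\begin{equation}\label{split}
I=A\,\phi(-a_3)+\int_{\varepsilon+i\R}F(u)\,\frac{du}i,\qquad J=A\prod_k\phi(c_k).
\end{equation}
For fixed $w$, \eqref{asym} shows that $\phi(w)\sim e^{-\pi iz(2p+2w-Q)}$. The definition of $p$ says precisely that
\[
\sum_k(2p+2c_k-Q)=2p-2a_3-Q .
\]
Therefore
\begin{equation}\label{lead}
A\,\phi(-a_3)\sim J,\qquad |J|\asymp e^{\pi y(2\Re p-2\Re a_3-\kappa)} .
\end{equation}

It remains to bound the integral in \eqref{split}. Let $\Re u=\varepsilon$. For $j=1,2$ we have $|\Re(a_j-u)-\kappa/2|\le\kappa/2$, and $|\Im(a_j-u)|$ differs from $y$ by at most $|\Im u|+|\Im p|$. So \eqref{bound} gives
\[
|\gamma(a_1-u)\gamma(a_2-u)|\le Ce^{\pi y(2\Re p-2\varepsilon-\kappa)}e^{\pi\kappa|\Im u|}.
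\]
The product of the other four factors of $F$ does not depend on $z$, and it is $O(e^{\pi(6\varepsilon-2\kappa)|\Im u|})$ by \eqref{bound}. As $6\varepsilon<\kappa$, the integral is $O(e^{\pi y(2\Re p-2\varepsilon-\kappa)})$. This is $o(|J|)$, because $\varepsilon>\Re a_3$. Now \eqref{limit} follows from \eqref{split} and \eqref{lead}.
\end{proof}

\appendix

\section{The hyperbolic gamma function}

Let $\beta(z):=(z-Q/2)^2-(b^2+b^{-2})/12$. For $0<\Re z<\kappa$ one has
\begin{equation}\label{def}
\gamma(z)=\exp\Bigl(-\frac{\pi i}2\beta(z)-\int_{\R+i0}\frac{e^{zw}}{(1-e^{bw})(1-e^{w/b})}\,\frac{dw}w\Bigr).
\end{equation}
We use the following standard facts; see \cite{Ru1}, and \cite[Section 2]{SS} with $k=1$ for the present normalization and complex periods. The function $\gamma$ is meromorphic on $\C$. Its poles are the points $-mb-nb^{-1}$ and its zeros are the points $Q+mb+nb^{-1}$, with $m,n\in\Z_{\ge0}$. It satisfies
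\begin{gather}
\gamma(z)\gamma(Q-z)=1,\qquad \gamma(z+b)=2\sin(\pi bz)\,\gamma(z),\label{fe}\\
\lim_{z\to0}z\gamma(z)=\frac1{2\pi},\label{res}\\
\gamma(z)\sim e^{\mp\pi i\beta(z)/2}\quad\text{as }\Im z\to\pm\infty.\label{asym}
\end{gather}

We need \eqref{asym} uniformly for bounded $\Re z$, so we recall why this holds. Raise the contour in \eqref{def} to $\R+i\eta$ with a small $\eta>0$. The integral is then $O(e^{-\eta\Im z})$, uniformly for $\Re z$ in a compact subinterval of $(0,\kappa)$, which we take of length $\Re b$. As $\Im z\to+\infty$ with $\Re z$ bounded,
\[
2\sin(\pi bz)\sim ie^{-\pi ibz}=e^{-\pi i(\beta(z+b)-\beta(z))/2}.
\]
So the second equation in \eqref{fe} extends the upper case of \eqref{asym} to any vertical strip of finite width, and the first equation then gives the lower case.

Finally, $\frac12\Im\beta(z)=(\Re z-\kappa/2)\Im z+O(1)$ for bounded $\Re z$. Hence on every closed vertical strip of finite width that contains no pole,
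\begin{equation}\label{bound}
|\gamma(z)|\le Ce^{\pi(\Re z-\kappa/2)|\Im z|},
\end{equation}
where $C$ depends only on $b$ and the strip.

\end{document}
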